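\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{Uniform-in-time incompressible limit of the Patlak-Keller-Segel model\\ and convergence to its stationary state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Li and Perthame established the incompressible limit $m\to\infty$ of the Patlak-Keller-Segel (PKS) model in dimension $n\geq3$ on bounded time intervals, with weak convergence of the density. For data with bounded second moment, we prove that the limit is strong and uniform on the whole half-line $t\geq0$, both for the density and for the pressure gradient, and we give a rate in $\dot H^{-1}$. The proof shows that, for large $m$, solutions relax to the stationary state at an algebraic rate independent of $m$. In particular, the Hele-Shaw flow converges to a ball in every dimension $n\geq3$, which answers a question of Craig, Kim and Yao. We also prove convergence to the stationary state, up to translations, for each fixed $m\geq n/2$, with no symmetry or smallness assumption. The main new ingredient is an estimate which prevents mass from escaping to infinity.
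\end{abstract}

\noindent 2020 {\bf MSC.} 35B40; 35B45; 35K65; 35Q92; 76D27

\section{Introduction}

The Patlak-Keller-Segel (PKS) model with porous medium diffusion describes cells which attract each other through a chemical signal and resist crowding. It reads
\begin{equation}\label{pks}
\partial_t\rho_m=\Delta\rho_m^m+\nabla\cdot(\rho_m\nabla\mathcal N\ast\rho_m)\quad\text{in }\R^n\times\R_+,\qquad \rho_m(0)=\rho_{m,0}\geq0,
\end{equation}
where $n\geq3$, $m>2-2/n$, $\mathcal N(x)=-\frac{|x|^{2-n}}{n(n-2)\alpha_n}$, and $\alpha_n$ is the volume of the unit ball. To a density $\rho$ we attach the pressure, potential and velocity
\[
P=\frac m{m-1}\rho^{m-1},\qquad U=-\mathcal N\ast\rho,\qquad v=\nabla U-\nabla P,
\]
so that Eq.~\eqref{pks} becomes $\partial_t\rho+\nabla\cdot(\rho v)=0$. The mass $M>0$ and the center of mass are conserved. The free energy and its dissipation,
\[
F_m(\rho)=\frac1{m-1}\int\rho^m-\frac12\int\rho\,U,\qquad \cI=\int\rho|v|^2,
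\]
satisfy
\begin{equation}\label{energy}
F_m(\rho_m(t))+\int_s^t\cI\,d\tau\leq F_m(\rho_m(s)),\qquad 0\leq s\leq t.
\end{equation}
There is exactly one stationary state $\rho_{m,s}$ with mass $M$ centered at the origin.

\paragraph{Incompressible limit.} As $m\to\infty$, diffusion turns into a height constraint. One obtains the Hele-Shaw system
\begin{equation}\label{hs}
\partial_t\rho_\infty=\Delta P_\infty+\nabla\cdot(\rho_\infty\nabla\mathcal N\ast\rho_\infty),\qquad 0\leq\rho_\infty\leq1,\qquad(1-\rho_\infty)P_\infty=0,
\end{equation}
together with the complementarity relation
\begin{equation}\label{comp}
P_\infty(\Delta P_\infty+\rho_\infty)=0.
\end{equation}
He, Li and Perthame \cite{HLP} proved that $\rho_m$ converges weakly, on each bounded time interval, to the unique solution of Eq.~\eqref{hs}. Under further assumptions on the derivatives of the data, they obtained local strong convergence of $\nabla P_m$ and Eq.~\eqref{comp}. They also showed that $\rho_{m,s}$ tends to the characteristic function of a ball. Their estimates for the evolution depend on the final time, and they leave open both the rate in $m$ and the large time behavior of Eq.~\eqref{hs}.

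We prove here that the limit is strong and uniform for $t\geq0$. The evolution and stationary results of \cite{HLP} then become two cases of one statement, and the limits $m\to\infty$ and $t\to\infty$ commute.

\paragraph{Review of literature.} The weak solution approach to the incompressible limit comes from the work of Perthame, Quir\'os and V\'azquez \cite{PQV} on tumor growth, and the optimal transport approach from crowd motion \cite{MRS}. Nonlocal attraction is treated in \cite{CKY,CT,HLP}. Strong convergence of the pressure gradient on bounded time intervals, with Newtonian drift and growth, is proved in \cite{HLP2}. Rates of order $m^{-1/2}$ are known for potentials with bounded Hessian, in $\dot H^{-1}$ \cite{DDP} and in the Wasserstein distance \cite{DMS}. The estimate of \cite{DMS} is global in time under a uniform convexity assumption, which excludes the Newtonian potential.

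For fixed $m$, Kim and Yao \cite{KY} proved convergence to $\rho_{m,s}$ for radial solutions. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved that all stationary states are radial, and deduced convergence of general solutions when $n=2$. They left the case $n\geq3$ open, because mass might escape to infinity. For Eq.~\eqref{hs}, Craig, Kim and Yao proved that planar patches converge to a disk, and asked whether the same holds for $n\geq3$ \cite[Remark 1.3]{CKY}. For other attractive potentials, Shu obtained tightness in dimension one and for radial planar solutions \cite{Shu1,Shu2}; see \cite{Deng} for recent exponential rates in dimension one.

Recently, Wang and Zhang \cite{WZ} proved a sharp bound of the torsional rigidity by the Newtonian energy, by averaging over chords. Formally, their inequality gives a sign to the derivative of the second moment of a Hele-Shaw patch. We do not use it, since we need estimates for finite $m$, but our averaging over directions is in the same spirit.

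\paragraph{Difficulties and novelties.} For $n\geq3$, it costs only finite energy to split a density and send one piece to infinity. The virial identity
\[
\frac d{dt}\int|x|^2\rho=2n\int\rho^m-(n-2)\int\rho\,U
\]
has no sign. Moreover, the attraction between distant clusters can be much smaller than the imbalance inside each cluster. We proceed as follows.

\noindent$\bullet$ We replace the second moment by a functional in which each cluster is collapsed to its barycenter. The clusters are selected by a variational problem, similar to $k$-means clustering, with a reward for large clusters.

\noindent$\bullet$ We compare the gradient of this functional with the velocity of continuous Steiner symmetrization \cite{Brock,CHVY}, against which the pressure does no work. The square of the difference is controlled by the attraction. This gives the confinement estimate of Theorem~\ref{tconf}.

\noindent$\bullet$ We bound the energy gap by a power of the dissipation, uniformly in $m$, using the convex interpolation of Delgadino, Yan and Yao \cite{DYY}. In dimension one, Shu \cite{Shu1} already combined this interpolation with Steiner symmetrization to obtain a rate.

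\paragraph{Notations.} We write $M_2(\rho)=\int|x|^2\rho$, $\rho[A]=\int_A\rho$, $E_h=\{\rho>h\}$, $\beta=2/n$ and $\|f\|_{\dot H^{-1}}=\|\nabla\mathcal N\ast f\|_{L^2}$. The symmetric decreasing rearrangement of $\rho$ is $\rho^*$. Balls are open, $B_r=B(0,r)$, and $\mathbf B$ is the centered ball of volume $M$. The uniform probability measure on the unit sphere $\Sp$ is $d\theta$. Constants $C_n$ depend only on $n$. Except in Section~\ref{sfixed}, constants $C,c>0$ depend only on $n$, $M$ and the bound $C_0$ below, and never on $m$ or $t$.

\begin{definition}[Weak solution]
A solution of Eq.~\eqref{pks} is a bounded nonnegative function $\rho_m\in C([0,\infty);L^1(\R^n))$, with $\rho_m^m\in L^2(0,T;H^1(\R^n))$ for all $T$, which takes the initial value and solves the equation in the sense of distributions.
\end{definition}

The known results that we use are stated in the Appendix.

\section{Main results}

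Set
\[
m_*=32n^2(n+4),\qquad \gamma=\frac1{6m_*}.
\]
For $m\geq m_*$, we assume
\begin{equation}\label{a1}
0\leq\rho_{m,0}\in L^\infty(\R^n),\qquad\int\rho_{m,0}=M,\qquad\int\big(\rho_{m,0}^{m+1}+|x|^2\rho_{m,0}\big)\leq C_0.
\end{equation}
When passing to the limit, we also assume
\begin{equation}\label{a2}
\varepsilon_m:=\frac1m+\|\rho_{m,0}-\rho_{\infty,0}\|_{L^1}\to0\quad\text{as }m\to\infty.
\end{equation}
These are the basic assumptions (2.1) of \cite{HLP}, with compact support replaced by a bound on the second moment. We denote by $\bar x_m$ the center of mass of $\rho_{m,0}$, for $m\leq\infty$.

\begin{theorem}[Uniform-in-time stiff limit]\label{tmain}
Assume \eqref{a1}--\eqref{a2}. There is a solution $(\rho_\infty,P_\infty)$ of Eqs.~\eqref{hs}--\eqref{comp}, with initial value $\rho_{\infty,0}$, such that, as $m\to\infty$,
\begin{align}
&\sup_{t\geq0}\|\rho_m(t)-\rho_\infty(t)\|_{L^q(\R^n)}\to0,\qquad1\leq q<\infty,\label{m1}\\
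&\sup_{t\geq0}\int_t^{t+1}\!\!\int_{\R^n}|\nabla P_m-\nabla P_\infty|^2\,dx\,ds\to0.\label{m2}
\end{align}
Moreover, for all $t\geq0$ and all large $m$,
\begin{equation}\label{m3}
\|\rho_m(t)-\rho_\infty(t)\|_{\dot H^{-1}}^2\leq C\min\Big\{\varepsilon_m^{\exp(-C(1+t))},\ \Big(\log\log\frac1{\varepsilon_m}\Big)^{-\gamma}\Big\}.
\end{equation}
\end{theorem}

Large times are controlled by the following result.

\begin{theorem}[Relaxation, uniformly in $m$]\label{trelax}
Assume \eqref{a1}. For all $m\geq m_*$ and $t\geq0$,
\begin{equation}\label{r1}
\|\rho_m(t)-\rho_{m,s}(\cdot-\bar x_m)\|_{L^1}\leq\frac C{(1+t)^\gamma},\qquad\|\rho_{m,s}-\chi_{\mathbf B}\|_{L^1}\leq\frac Cm.
\end{equation}
If \eqref{a2} holds as well, then
\begin{equation}\label{r2}
\|\rho_\infty(t)-\chi_{\bar x_\infty+\mathbf B}\|_{L^1}\leq\frac C{(1+t)^\gamma},\qquad M_2(\rho_\infty(t))\leq C.
\end{equation}
\end{theorem}

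\begin{remark}
Taking $\rho_{m,0}=\rho_{\infty,0}$, we see that \eqref{r2} covers every datum $0\leq\rho_{\infty,0}\leq1$ with finite second moment, patch or not. The solution of Eq.~\eqref{hs} is unique by \cite[Theorem 2.4]{HLP}.
\end{remark}

\begin{remark}
Some uniform control of the tails is necessary for \eqref{m1}. The data $\rho_{m,0}=(1-\frac1m)\chi_{\mathbf B}+\frac1m\chi_{me_1+\mathbf B}$ satisfy (2.1) of \cite{HLP}, and the limit is $\rho_\infty\equiv\chi_{\mathbf B}$. Yet \eqref{r1}, applied for each fixed $m$, gives $\rho_m(t)\to\rho_{m,s}(\cdot-e_1)$ as $t\to\infty$.
\end{remark}

Both theorems rest on an estimate which holds in the whole subcritical range.

\begin{theorem}[Confinement]\label{tconf}
Let $m>2-2/n$, and let $\rho$ solve Eq.~\eqref{pks} with bounded initial value of mass $M$ and finite second moment. For all $\delta>0$ and $0\leq t_0\leq T$,
\begin{equation}\label{conf}
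\begin{aligned}
M_2(\rho(T))&+\frac1{C_n}\int_{t_0}^T\!\!\iint_{|x-y|\geq C_n(M/\delta)^{1/n}}\frac{\rho(x,t)\rho(y,t)}{|x-y|^{n-2}}\,dx\,dy\,dt\\
&\leq M_2(\rho(t_0))+C_nM^{1+\beta}\delta^{-\beta}+2nM\delta^{m-1}(T-t_0)+\frac{C_n}\delta\int_{t_0}^T\cI\,dt.
\end{aligned}
\end{equation}
\end{theorem}

It also determines the large time behavior for moderate exponents, for instance for all $m\geq3/2$ in dimension three.

\begin{theorem}[Large time behavior for a fixed exponent]\label{tfixed}
Let $m\geq n/2$, and let $\rho$ be as in Theorem~\ref{tconf}. Then
\[
\lim_{t\to\infty}F_m(\rho(t))=F_m(\rho_{m,s}),\qquad\lim_{t\to\infty}\ \inf_{y\in\R^n}\|\rho(t)-\rho_{m,s}(\cdot-y)\|_{L^1}=0.
\]
\end{theorem}

\section{Bounds and compactness}\label{sbounds}

In this section $m\geq m_*$. Computations involving a single solution are made on the classical solutions obtained by adding a small viscosity and mollifying the data. The extra terms have a favorable sign, and the final bounds pass to the limit.

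\begin{lemma}[Bounds uniform in time]\label{lbounds}
Assume \eqref{a1}. For $t\geq0$ and $2\leq q\leq m$,
\begin{gather}
\int\rho_m^{m+1}(t)+\|U_m(t)\|_{W^{1,\infty}}+\big\||x|^{1-n}\ast\rho_m(t)\big\|_{L^\infty}\leq C,\qquad\|\nabla^2U_m(t)\|_{L^q}\leq Cq,\label{b1}\\
\int_0^\infty\cI\,ds+\int_t^{t+1}\big(\|\rho_m^m\|_{H^1}^2+\|P_m\|_{H^1}^2\big)ds\leq C,\label{b2}\\
\int_t^{t+1}\!\!\int|\nabla P_m|^2\leq\int_t^{t+1}\!\!\int\rho_mP_m+\frac Cm.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
Drop the index $m$ and set $y=\int\rho^{m+1}$, so that $\|\rho\|_{L^q}\leq M+y^{1/(m+1)}$ for $1\leq q\leq m+1$. Multiply Eq.~\eqref{pks} by $\rho^m$, integrate, and add $y$ to both sides. The H\"older and Sobolev inequalities give
\[
\frac{y'}{m+1}+y+\|\nabla\rho^m\|_{L^2}^2\leq\int(\rho^2+\rho)\rho^m\leq C(1+y)^{\frac2{m+1}}\|\nabla\rho^m\|_{L^2}\leq\frac12\|\nabla\rho^m\|_{L^2}^2+\frac y2+C.
\]
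Thus $y\leq C$ and $\int_t^{t+1}\|\nabla\rho^m\|_{L^2}^2\leq C$. The rest of \eqref{b1} follows from the H\"older and Calder\'on-Zygmund inequalities. In particular $|F_m(\rho(t))|\leq C$, so \eqref{energy} bounds $\int_0^\infty\cI$. Next, we have
\[
\frac d{dt}\int P=(m-2)\int\big(\rho P-|\nabla P|^2\big),\qquad\int P\leq C,
\]
which gives \eqref{b3}. The $L^2$ norms in \eqref{b2} are controlled by $\|f\|_{L^2}\leq C_n(\|f\|_{L^1}+\|\nabla f\|_{L^2})$.
\end{proof}

The growth in $q$ in \eqref{b1} is handled by Yudovich's argument, in the following form.

\begin{lemma}\label{lyud}
Let $0\leq y\leq C$ satisfy $y(t)\leq y(s)+\frac Cm+Cq\int_s^ty^{1-2/q}$ whenever $4\leq q\leq m$ and $0\leq s\leq t\leq s+1$. Then, with a larger constant, $y(t)\leq C(y(0)+\frac1m)^{\exp(-C(1+t))}$.
\end{lemma}

\begin{proof}
We may take $C\geq1$. Fix $s$ and put $\eta=y(s)+C/m$. If $\eta\leq e^{-4}$, choose $q=\log(1/\eta)\in[4,m]$. The right-hand side $z(t)$ of the assumption satisfies $z(s)^{2/q}=e^{-2}$ and $(z^{2/q})'\leq2C$. Hence $z\leq e^{-q/2}=\sqrt\eta$ on $[s,s+t_1]$, where $t_1=1/(10C)$. If $\eta>e^{-4}$, we use $y\leq C$. In both cases $y+\frac1m\leq C'(y(s)+\frac1m)^{1/2}$ on $[s,s+t_1]$, and we iterate.
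\end{proof}

We now combine the $\dot H^{-1}$ method of \cite{DDP,HLP} with a compactness criterion in the style of \cite{BJ}.

\begin{lemma}[Strong convergence on bounded time intervals]\label{lfinite}
Assume \eqref{a1}--\eqref{a2}. There is a function $0\leq\rho_\infty\leq1$ such that $\rho_m\to\rho_\infty$ in $C([0,T];L^1(\R^n))$ for every $T$, and
\[
\|\rho_m(t)-\rho_\infty(t)\|^2_{\dot H^{-1}}\leq C\varepsilon_m^{\exp(-C(1+t))}.
\]
\end{lemma}

\begin{proof}
For $k\geq m$, let $\psi=U_m-U_k$. By \eqref{b1},
\begin{equation}\label{hl}
y:=\int|\nabla\psi|^2=\int\psi(\rho_m-\rho_k)\leq C\|\rho_m-\rho_k\|_{L^1}.
\end{equation}
Testing the difference of the equations with $\psi$ and integrating by parts, we find
\[
\frac{y'}2=-\int(\rho_m^m-\rho_k^k)(\rho_m-\rho_k)+\int\nabla\psi\cdot\nabla^2U_m\nabla\psi+\int\Big(\frac{\rho_m}2+\rho_k\Big)|\nabla\psi|^2.
\]
For $a,b\geq0$ we have $b-1\leq b^k/k$ and $a^{m-1}(1-a)\leq1/m$, so $a^m(b-a)\leq a^mb^k/k+a/m$. With the symmetric inequality, this bounds the first term by $\frac2m(M+\int\rho_m^m\rho_k^k)$. By \eqref{b2}, the integral of this bound over a unit time interval is at most $C/m$. Since $\nabla\psi$ is bounded, the other two terms are at most $Cqy^{1-1/q}\leq Cqy^{1-2/q}$. Lemma~\ref{lyud} yields
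\begin{equation}\label{cauchy}
\|\rho_m(t)-\rho_k(t)\|_{\dot H^{-1}}^2\leq C(\varepsilon_m+\varepsilon_k)^{\exp(-C(1+t))}.
\end{equation}

Next, let $K$ be the probability density proportional to $(1+|z|^2)^{-n}$, and let $K_a=a^{-n}K(\cdot/a)$. Then $|z||\nabla K_a(z)|\leq2nK_a(z)$. Set
\[
Q_m^a(t)=\iint K_a(x-x')|\rho_m(x,t)-\rho_m(x',t)|\,dx\,dx'.
\]
We differentiate, using $\partial_t\rho=\Delta\rho^m-\nabla U\cdot\nabla\rho+\rho^2$. For each fixed $x-x'$, the diffusion has a nonpositive contribution by Kato's inequality. After integration by parts, the divergence of the drift produces $-(\rho(x)+\rho(x'))|\rho(x)-\rho(x')|$, which cancels the contribution of $\rho^2$. Therefore
\begin{align*}
\frac d{dt}Q_m^a&\leq\iint\nabla K_a(x-x')\cdot\big(\nabla U(x)-\nabla U(x')\big)|\rho(x)-\rho(x')|\\
&\leq Cq\int K_a(z)\|\rho(\cdot+z)-\rho\|_{L^{q/(q-1)}}\,dz\leq Cq\,(Q_m^a)^{1-2/q}.
\end{align*}
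The last step uses interpolation between $L^1$ and $L^2$, and Jensen's inequality. By \eqref{a2}, $\lim_{a\to0}\limsup_mQ_m^a(0)=0$. By Lemma~\ref{lyud}, the same is true of $\sup_{[0,T]}Q_m^a$. Now
\[
\|\rho_m-\rho_k\|_{L^1(B_R)}\leq Q_m^a+Q_k^a+|B_R|^{1/2}\|\nabla K_a\|_{L^1}\|\rho_m-\rho_k\|_{\dot H^{-1}}.
\]
The tails are uniformly small on $[0,T]$, because $\frac d{dt}M_2^{1/2}\leq\cI^{1/2}$. Hence $(\rho_m)$ is Cauchy in $C([0,T];L^1)$. Its limit is at most $1$ by \eqref{b1}, and we let $k\to\infty$ in \eqref{cauchy}.
\end{proof}

\section{Confinement estimate}\label{sconf}

We prove Theorem~\ref{tconf}. Call a density $\rho$ of mass $M$ \emph{regular} if it is bounded and continuous, $M_2(\rho)<\infty$, $\rho^m\in H^1$ and $\cI<\infty$. Solutions are regular at almost every time. In the lemmas of this section, $\rho$ is a fixed regular density.

Let $Z=\{z=(x,h):0<h<\rho(x)\}$, so that $\int_Zf(x)\,dz=\int\rho f$. Fix $\delta\geq0$ and $\theta\in\Sp$. For $z=(x,h)\in Z$, define
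\[
I_\theta(z)=\begin{cases}\text{the component of }E_{\max(h,\delta)}\cap(x+\R\theta)\text{ containing }x,&\text{if }\rho(x)>\delta,\\ \{x\},&\text{if }\rho(x)\leq\delta.\end{cases}
\]
The sets $I_\theta(z)\times\{h\}$ form a partition of $Z$, and we call them \emph{segments}. They are bounded on almost every line. Let $\ell_\theta(z)$ be the length of $I_\theta(z)$, and let $\xi_\theta(z)$ be the scalar product of its midpoint with $\theta$. For every measurable union $Z'$ of segments, Fubini's theorem gives
\begin{equation}\label{mean}
\int_{Z'}\xi_\theta\,dz=\int_{Z'}x\cdot\theta\,dz,\qquad\int_Z\Big(\xi_\theta^2+\frac{\ell_\theta^2}{12}\Big)dz=\int\rho\,(x\cdot\theta)^2.
\end{equation}
We measure the attraction between segments by
\[
\cA_\theta=\iint_{Z\times Z}\frac{(\xi_\theta(z)-\xi_\theta(z'))^2}{D_\theta(z,z')^n}\,dz\,dz',\qquad\cA=\int_\Sp\cA_\theta\,d\theta,
\]
where $D_\theta(z,z')=|x-x'|+\ell_\theta(z)+\ell_\theta(z')$. The first lemma is an infinitesimal and quantitative form of the energy decay under continuous Steiner symmetrization \cite{Brock,CHVY}.

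\begin{lemma}[Virial inequality for segments]\label{lsteiner}
For every $\theta\in\Sp$,
\[
\int_Z\xi_\theta\,(\theta\cdot v)\,dz\leq M\delta^{m-1}-\frac{\cA_\theta}{2n\alpha_n}.
\]
In particular, $\cA<\infty$.
\end{lemma}

\begin{proof}
The integrals below converge absolutely, since $\xi_\theta,\nabla P\in L^2(Z)$ and $|x|^{1-n}\ast\rho$ is bounded. On a segment of positive length, $\xi_\theta$ is constant and $P$ has the same value at both ends. As $\rho^m$ is absolutely continuous on almost every line, these segments do not contribute to $\int_Z\xi_\theta\,\theta\cdot\nabla P$. Thus
\[
-\int_Z\xi_\theta\,\theta\cdot\nabla P\,dz=-\int(x\cdot\theta)\,\theta\cdot\nabla\min(\rho,\delta)^m=\int\min(\rho,\delta)^m\leq M\delta^{m-1}.
\]
For the attraction, symmetry gives
\[
\int_Z\xi_\theta\,\theta\cdot\nabla U\,dz=-\frac1{2n\alpha_n}\iint_{Z\times Z}\big(\xi_\theta(z)-\xi_\theta(z')\big)\frac{\theta\cdot(x-x')}{|x-x'|^n}\,dz\,dz'.
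\]
Take two segments, of lengths $\ell,\ell'$, on lines at distance $b>0$, with $d=\xi_\theta(z)-\xi_\theta(z')\geq0$. If $x,x'$ are independent and uniformly distributed on them, the law of $\theta\cdot(x-x')-d$ is symmetric and unimodal. It is therefore a mixture of uniform laws on $[-a,a]$, with $0\leq a\leq(\ell+\ell')/2$. For each $a$, by oddness,
\[
\frac1{2a}\int_{d-a}^{d+a}\frac{s\,ds}{(s^2+b^2)^{n/2}}=\frac1{2a}\int_{|d-a|}^{d+a}\frac{s\,ds}{(s^2+b^2)^{n/2}}\geq\frac d{((d+a)^2+b^2)^{n/2}},
\]
with the obvious meaning if $a=0$. The number $((d+a)^2+b^2)^{1/2}$ is at most the largest distance between points of the two intervals. Hence it is at most $D_\theta(z,z')$ for all $z,z'$ on the segments. Multiplying by $d$ and integrating over pairs of segments gives the result.
\end{proof}

From now on $\delta>0$. For $\tau>0$, set
\[
R_\tau(x)=\max\{s\geq0:\rho[B(x,s)]\geq\tau s^n\}\leq(M/\tau)^{1/n}.
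\]
Then $\rho[B(x,s)]\leq\tau s^n$ for $s\geq R_\tau(x)$, with equality at $s=R_\tau(x)$. Let $\epsilon_0=\epsilon_0(n)$ be the constant fixed in the next lemma, and put
\[
\kappa=\frac1{32n},\qquad\sigma=\Big(\frac\kappa2\Big)^n\epsilon_0\delta,\qquad r=R_{\epsilon_0\delta},\qquad R=R_\sigma.
\]
If $|y-x|\leq R(x)$ and $s>\kappa R(x)$, then $\rho[B(y,s)]\leq\sigma(s+R(x))^n<\epsilon_0\delta s^n$. Consequently,
\begin{equation}\label{rR}
r(y)\leq\kappa R(x)\qquad\text{whenever }|y-x|\leq R(x).
\end{equation}
Let $\Lambda_\theta(x)$ be the length of the component of $E_\delta\cap(x+\R\theta)$ containing $x$, with $\Lambda_\theta=0$ outside $E_\delta$. Note that $\ell_\theta(x,h)\leq\Lambda_\theta(x)$.

\begin{lemma}[Distant pairs and long segments]\label{lfar}
If $\epsilon_0(n)$ is small enough, then
\begin{gather}
\cG:=\iint_{|x-y|\geq r(x)}\frac{\rho(x)\rho(y)}{|x-y|^{n-2}}\,dx\,dy\leq C_n\cA,\label{far}\\
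\int_\Sp\int_{\{\Lambda_\theta\geq4r\}}\rho\,\Lambda_\theta^2\,dx\,d\theta\leq\frac{C_n}\delta\cA.\label{long}
\end{gather}
\end{lemma}

\begin{proof}
Choose $a=a(n)\in(0,\frac12)$ such that $|\theta\cdot e_1|\geq2a$ on half of $\Sp$. Let $x\neq y$ with $d=|x-y|\geq r(x)$. Then $|E_\delta\cap B(x,2d)|\leq\epsilon_0(2d)^n$. If $\Lambda_\theta(x)\geq ad$, one of the two rays of length $ad/2$ issued from $x$ in the directions $\pm\theta$ lies in $E_\delta$. In polar coordinates, we see that these $\theta$ have measure at most $2\epsilon_0(4/a)^n/\alpha_n$. We fix $\epsilon_0$ so that this is at most $1/8$. The same bound holds at $y$.

Hence, for a quarter of the directions, $|\theta\cdot(x-y)|\geq2ad$ and $\Lambda_\theta(x),\Lambda_\theta(y)<ad$. For these directions and all $z,z'$ above $x,y$, we have $|\xi_\theta(z)-\xi_\theta(z')|\geq ad$ and $D_\theta\leq3d$. This proves \eqref{far}.

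If $\Lambda_\theta(x)\geq4r(x)$, then
\[
\sum_\pm\int_{r(x)}^\infty\rho(x\pm s\theta)\,s\,ds\geq\delta\int_{\Lambda_\theta/4}^{\Lambda_\theta/2}s\,ds=\frac{3\delta}{32}\Lambda_\theta(x)^2.
\]
Integrating against $\rho(x)\,dx\,d\theta$, we bound the left-hand side of \eqref{long} by $C_n\cG/\delta$.
\end{proof}

We next isolate the places where the mass is concentrated on a scale much smaller than $R$.

\begin{lemma}[Cores]\label{lcores}
There is an at most countable family of disjoint balls $B(x_k,R_k)$, with $R_k=R(x_k)>0$, such that the cores $O_k=B(x_k,2\kappa R_k)$ and the masses
\[
\mu_k=\rho[O_k],\qquad\nu_k=\rho[B(x_k,3R_k)\setminus O_k]
\]
satisfy $\mu_k\geq\frac12\sigma R_k^n$ and
\begin{equation}\label{cores}
\sum_k\nu_kR_k^2+\int_{\R^n\setminus\bigcup O_k}\rho\,R^2\,dx\leq\frac{C_n}\delta\cA.
\end{equation}
\end{lemma}

\begin{proof}
Call $x$ \emph{good} if $R(x)>0$ and $\rho[B(x,\kappa R(x))]\geq\frac12\sigma R(x)^n$. If $x$ is not good, the annulus $B(x,R(x))\setminus B(x,\kappa R(x))$ has mass at least $\frac12\sigma R(x)^n$. By \eqref{rR},
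\[
\frac\sigma2R(x)^2\leq\int_{|y-x|\geq r(x)}\frac{\rho(y)}{|x-y|^{n-2}}\,dy.
\]
So the integral of $\rho R^2$ over these points is at most $2\cG/\sigma$.

By Vitali's covering lemma, there are good points $x_k$, with disjoint balls $B(x_k,R_k)$, such that each good $x$ satisfies $R(x)\leq2R_k$ and $|x-x_k|<3R_k$ for some $k$. The good points outside the cores thus contribute at most $4\sum\nu_kR_k^2$.

Finally, let $y\in B(x_k,\kappa R_k)$ and $y'\in B(x_k,3R_k)\setminus O_k$. Then $r(y)\leq\kappa R_k\leq|y-y'|\leq4R_k$ by \eqref{rR}. Therefore $\sum_k\frac12\sigma R_k^n\,\nu_k(4R_k)^{2-n}\leq\cG$, and \eqref{far} concludes the proof.
\end{proof}

Let $y_k$ be the barycenter of $\rho$ on $O_k$. We collapse the cores by the map
\[
Y(x)=y_k\quad\text{for }x\in O_k,\qquad Y(x)=x\quad\text{outside the cores}.
\]

\begin{lemma}[Midpoints are close to barycenters]\label{lmid}
We have
\[
\int_\Sp\int_Z|\xi_\theta-Y\cdot\theta|^2\,dz\,d\theta\leq\frac{C_n}\delta\cA.
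\]
\end{lemma}

\begin{proof}
Outside the cores, $|\xi_\theta-Y\cdot\theta|\leq\Lambda_\theta/2$. The part where $\Lambda_\theta\geq4r$ is controlled by \eqref{long}. The remaining part is controlled by \eqref{cores}, since $r\leq R$.

Fix $\theta$ and $k$. Let $Z_k$ be the part of $Z$ above $O_k$, and let $Z_k'$ be the union of the segments of length less than $4\kappa R_k$ which meet $Z_k$. The set $Z_k'$ lies above $B(x_k,6\kappa R_k)$. Hence these sets are disjoint, and $|Z_k'\setminus Z_k|\leq\nu_k$. On $Z_k\setminus Z_k'$, by \eqref{rR},
\[
\Lambda_\theta\geq4\kappa R_k\geq4r,\qquad|\xi_\theta-y_k\cdot\theta|\leq2\Lambda_\theta.
\]
Thus \eqref{long} controls the contribution of the sets $Z_k\setminus Z_k'$. With \eqref{cores}, it also shows that $e_k=|Z_k\triangle Z_k'|$ satisfies
\begin{equation}\label{ek}
\int_\Sp\sum_ke_kR_k^2\,d\theta\leq\frac{C_n}\delta\cA.
\end{equation}

It remains to estimate $f=\xi_\theta-y_k\cdot\theta$ on $Z_k\cap Z_k'$. We have $|f|\leq R_k$ on $Z_k'$. If $e_k\geq\mu_k/2$, this gives $\int_{Z_k\cap Z_k'}f^2\leq2e_kR_k^2$. Otherwise $|Z_k'|\geq\mu_k/2\geq\max(e_k,\sigma R_k^n/4)$. By \eqref{mean} and $\int_{Z_k}(x-y_k)\,dz=0$, we have $|\int_{Z_k'}f|\leq e_kR_k$. Moreover, $D_\theta\leq R_k$ on $Z_k'\times Z_k'$. Hence
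\begin{align*}
\int_{Z_k'}f^2&=\frac1{|Z_k'|}\Big(\int_{Z_k'}f\Big)^2+\frac1{2|Z_k'|}\iint_{Z_k'\times Z_k'}\big(\xi_\theta(z)-\xi_\theta(z')\big)^2\\
&\leq e_kR_k^2+\frac2\sigma\iint_{Z_k'\times Z_k'}\frac{(\xi_\theta(z)-\xi_\theta(z'))^2}{D_\theta^n}.
\end{align*}
We sum over $k$, integrate in $\theta$, and use \eqref{ek}.
\end{proof}

The cores need not depend continuously on time. We therefore introduce a locally Lipschitz functional whose gradient is close to $2Y$.

Let $(\Omega,\pi)$ be a measure space of total mass $M$, and let $\|\cdot\|$ be the norm of $L^2(\Omega;\R^n)$. For $X$ in this space and $A\subset\Omega$, let $X_A$ be the mean of $X$ on $A$. Set
\[
\lambda=\frac{\sigma^{-\beta}}{32},\qquad g(A)=\lambda\pi(A)^{1+\beta}-\min_{y\in\R^n}\int_A|X-y|^2d\pi,\qquad\cL(X)=\|X\|^2+\sup_{\mathcal P}\sum_{A\in\mathcal P}g(A).
\]
The supremum runs over the at most countable families $\mathcal P$ of disjoint measurable sets, which we call \emph{cells}. Let $\Pi_{\mathcal P}$ be the orthogonal projection which replaces $X$ by $X_A$ on each cell $A$, and leaves it unchanged elsewhere. Then
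\[
\cL(X)=\sup_{\mathcal P}\Big\{\|\Pi_{\mathcal P}X\|^2+\lambda\sum_{A\in\mathcal P}\pi(A)^{1+\beta}\Big\}.
\]
Hence $\cL$ is Lipschitz on bounded sets, and
\begin{equation}\label{LM}
\|X\|^2\leq\cL(X)\leq\|X\|^2+\lambda M^{1+\beta}.
\end{equation}

\begin{lemma}[Gradient of the clustering functional]\label{lgrad}
Suppose that $X$ pushes $\pi$ forward to $\rho\,dx$. For every $X'\in L^2(\Omega;\R^n)$,
\[
\cL(X)-\cL(X')\leq2\langle Y(X),X-X'\rangle+C_n(\cA/\delta)^{1/2}\|X-X'\|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ attain the supremum in $\cL(X)$ up to $\varepsilon>0$.

\emph{Step 1. The cells may be taken small.} For a cell $A$, let $A^s=A\cap\{|X-X_A|<s\}$. The function $a(s)=\pi(A^s)$ is locally Lipschitz, because $\rho$ is bounded. Let $s_0$ be the largest $s\geq0$ with $s^2\leq2\lambda a(s)^\beta$. For almost every $s>s_0$,
\[
\frac d{ds}\Big(\lambda a(s)^{1+\beta}-\int_{A^s}|X-X_A|^2d\pi\Big)=\big(\lambda(1+\beta)a(s)^\beta-s^2\big)a'(s)\leq0.
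\]
So $g(A)\leq g(A^{s_0})$, and we replace $A$ by $A^{s_0}$. We may therefore assume that every cell satisfies
\[
\operatorname{diam}X(A)\leq d_A/2,\qquad d_A:=(\pi(A)/\sigma)^{1/n}.
\]
If $X(A)\subset B(x,d_A)$, this ball has mass at least $\sigma d_A^n$, and so $d_A\leq R(x)$. This applies to every $x\in X(A)$, which gives
\begin{equation}\label{small}
|\Pi_{\mathcal P}X-X|\leq R(X).
\end{equation}
Let $\Omega_k=X^{-1}(O_k)$. If $A$ meets $\Omega_k$ and $d_A>R_k$, then $X(A)\subset B(x_k,d_A)$, a contradiction. Hence a cell which meets $\Omega_k$ satisfies $d_A\leq R_k$ and $X(A)\subset B(x_k,R_k)$. In particular, it meets no other $\Omega_j$.

\emph{Step 2. Each core is almost one cell.} For a cell $A$ which meets $\Omega_k$, we have $\lambda\pi(A)^\beta\leq R_k^2/32$. Thus
\[
g(A)\leq g(A\cap\Omega_k)+R_k^2\,\pi(A\setminus\Omega_k),
\]
and the measures $\pi(A\setminus\Omega_k)$ of these cells add up to at most $\nu_k$. Among these cells, let $A_k$ maximize $\pi(A\cap\Omega_k)$, with $A_k=\emptyset$ if there is none. Put $\eta_k=\pi(\Omega_k\setminus A_k)$. By concavity and $\mu_k\geq\frac12\sigma R_k^n$,
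\[
\lambda\sum_A\pi(A\cap\Omega_k)^{1+\beta}\leq\lambda\mu_k(\mu_k-\eta_k)^\beta\leq\lambda\mu_k^{1+\beta}-\lambda\beta\mu_k^\beta\eta_k\leq\lambda\mu_k^{1+\beta}-\frac{\eta_kR_k^2}{32n}.
\]
Since $O_k$ is convex with diameter $4\kappa R_k$,
\[
\min_y\int_{\Omega_k}|X-y|^2d\pi\leq\min_y\int_{A_k\cap\Omega_k}|X-y|^2d\pi+16\kappa^2\eta_kR_k^2.
\]
As $16\kappa^2\leq\frac1{64n}$, the last three inequalities give
\[
\sum_{A\cap\Omega_k\neq\emptyset}g(A)\leq g(\Omega_k)+\nu_kR_k^2-\frac{\eta_kR_k^2}{64n}.
\]
Compare $\mathcal P$ with the family made of all the $\Omega_k$ and of the cells which meet none of them. We obtain
\begin{equation}\label{eta}
\sum_k\eta_kR_k^2\leq64n\Big(\sum_k\nu_kR_k^2+\varepsilon\Big).
\end{equation}

\emph{Step 3. Conclusion.} On $\Omega_k$ we have $|\Pi_{\mathcal P}X-y_k|\leq2R_k$. Since $\int_{\Omega_k}(X-y_k)\,d\pi=0$,
\[
\pi(A_k)|X_{A_k}-y_k|\leq2R_k\,\pi(A_k\triangle\Omega_k)\leq2R_k(\eta_k+\nu_k).
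\]
Splitting $\Omega_k$ into $\Omega_k\cap A_k$ and $\Omega_k\setminus A_k$, we get $\int_{\Omega_k}|\Pi_{\mathcal P}X-y_k|^2d\pi\leq8R_k^2(\eta_k+\nu_k)$. Outside the cores we use \eqref{small}. By \eqref{eta} and \eqref{cores},
\[
\|\Pi_{\mathcal P}X-Y(X)\|^2\leq C_n(\cA/\delta+\varepsilon).
\]
Finally, using the same family $\mathcal P$ for $X'$,
\[
\cL(X)-\cL(X')\leq\varepsilon+\|\Pi_{\mathcal P}X\|^2-\|\Pi_{\mathcal P}X'\|^2\leq\varepsilon+2\langle\Pi_{\mathcal P}X,X-X'\rangle.
\]
We combine the last two inequalities and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tconf}]
By the superposition principle (Theorem~\ref{ksuper}), there is a curve $X\in H^1(0,T;L^2(\Omega;\R^n))$ such that $X_t$ pushes $\pi$ forward to $\rho(t)$ and $\dot X_t=v(X_t,t)$. In particular $\|\dot X_t\|^2=\cI$, and $t\mapsto\cL(X_t)$ is absolutely continuous.

Apply Lemma~\ref{lgrad} with $X=X_t$ and $X'=X_{t-\tau}$, divide by $\tau$, and let $\tau\downarrow0$. For almost every $t$,
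\[
\frac d{dt}\cL(X_t)\leq2\int\rho\,Y\cdot v+C_n(\cA\,\cI/\delta)^{1/2}.
\]
By Lemmas~\ref{lsteiner} and \ref{lmid},
\[
\int\rho\,Y\cdot v=n\int_\Sp\int_Z(Y\cdot\theta)(\theta\cdot v)\,dz\,d\theta\leq nM\delta^{m-1}-\frac{\cA}{2\alpha_n}+C_n(\cA\,\cI/\delta)^{1/2}.
\]
Young's inequality and \eqref{far} now give
\[
\frac d{dt}\cL(X_t)+\frac{\cG}{C_n}\leq2nM\delta^{m-1}+\frac{C_n}\delta\cI.
\]
We integrate over $[t_0,T]$, and use \eqref{LM} and $r\leq(M/(\epsilon_0\delta))^{1/n}$.
\end{proof}

\section{Stationary state and uniform relaxation}\label{srelax}

In this section we assume \eqref{a1} and $m\geq m_*$. After a translation, which does not increase the second moment, $\bar x_m=0$. Theorem~\ref{tconf} with $\delta=(1+T)^{-1/m}$, together with \eqref{b2}, gives
\begin{equation}\label{growth}
M_2(\rho_m(T))\leq C(1+T)^{1/m}.
\end{equation}
We begin with the stationary state. For an external convex potential, the rate $1/m$ below appears in \cite{DMS}.

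\begin{lemma}[Rate for the stationary state]\label{lstat}
We have $\rho_{m,s}[\{P_{m,s}<\tau\}]\leq C\tau$ for all $\tau>0$, and $\|\rho_{m,s}-\chi_{\mathbf B}\|_{L^1}\leq C/m$.
\end{lemma}

\begin{proof}
By Theorem~\ref{kstat}, $\rho_{m,s}\leq1+C/m$, and its support has radius $R_m\leq C$. Since $\rho_{m,s}$ is radially decreasing, for $r<R_m$ we have
\[
-P_{m,s}'(r)=\frac{\rho_{m,s}[B_r]}{n\alpha_nr^{n-1}}\geq\frac{Mr}{n\alpha_nR_m^n}\geq cr.
\]
So $P_{m,s}(r)\geq c(R_m^2-r^2)$, which gives the first claim. It follows that
\[
J:=\int\rho_{m,s}(1-\rho_{m,s})_+\leq\frac1{m-1}\int\rho_{m,s}\log_+\frac2{P_{m,s}}\leq\frac Cm.
\]
Either $\rho_{m,s}\geq\frac12$ in $\mathbf B$, or $\rho_{m,s}\leq\frac12$ outside $\mathbf B$. In both cases, $\int_{\mathbf B^c}\rho_{m,s}=\int_{\mathbf B}(1-\rho_{m,s})\leq2J$. Hence $\|\rho_{m,s}-\chi_{\mathbf B}\|_{L^1}=2\int(\rho_{m,s}-\chi_{\mathbf B})_+\leq C/m$.
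\end{proof}

In the next two lemmas, $\rho=\rho_m(t)$ at a time when it is regular and $\cI\leq1$. We put $L^2=1+M_2(\rho)$ and define $r_h$ by $|B_{r_h}|=|E_h|$. The bounds \eqref{b1} hold for $\rho^*$ as well. Since $|E_h|\leq C\min(h^{-1},h^{-2n})$, we have
\begin{equation}\label{levels}
\int_0^\infty\big(|E_h|^{1-1/n}+|E_h|^{1-\beta}\big)dh\leq C.
\end{equation}

\begin{lemma}[Dissipation controls asymmetry]\label{lasym}
We have $\|\rho-\rho^*\|_{L^1}\leq CL\,\cI^{1/(4n)}$.
\end{lemma}

\begin{proof}
We use the segments of Section~\ref{sconf} with $\delta=0$. Lemma~\ref{lsteiner} and \eqref{mean} give
\[
\cA_\theta\leq CL\,\cI^{1/2},\qquad\int_Z\xi_\theta=0,\qquad\iint_{Z\times Z}D_\theta^2\leq CL^2.
\]
Since $|\xi_\theta(z)-\xi_\theta(z')|\leq D_\theta$, H\"older's inequality yields
\begin{equation}\label{xi1}
M\int_Z|\xi_\theta|\leq\iint|\xi_\theta(z)-\xi_\theta(z')|\leq\cA_\theta^{1/n}\Big(\iint D_\theta^2\Big)^{1-1/n}\leq CL^2\cI^{1/(2n)}.
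\end{equation}

Fix $z=(x,h)\in Z$. We claim that the line $x+\R\theta$ meets $B_{|x|}\setminus E_h$ in a set of length at most $2|\xi_\theta(z)|$. Use the coordinate $s=y\cdot\theta$ on this line, and assume by symmetry that $s_0=x\cdot\theta\geq0$. The ball corresponds to $(-s_0,s_0)$, and $I_\theta(z)$ to an interval $(s_1,s_2)$ containing $s_0$. The set in question lies in $(-s_0,s_1]$, and $s_0+s_1\leq s_2+s_1=2\xi_\theta(z)$. This proves the claim.

In polar coordinates centered at $x$, the claim gives
\[
\alpha_n|x|^{n-1}(|x|-r_h)_+\leq|B_{|x|}\setminus E_h|\leq C_n|x|^{n-1}\int_\Sp|\xi_\theta(z)|\,d\theta.
\]
With \eqref{xi1}, we obtain $\int_Z(|x|-r_h)_+\,dz\leq CL^2\cI^{1/(2n)}$. For every $\tau>0$,
\[
|E_h\setminus B_{r_h}|\leq C_n\tau r_h^{n-1}+\frac1\tau\int_{E_h}(|x|-r_h)_+\,dx.
\]
Since $\|\rho-\rho^*\|_{L^1}=2\int_0^\infty|E_h\setminus B_{r_h}|\,dh$, it remains to use \eqref{levels} and optimize in $\tau$.
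\end{proof}

\begin{lemma}[Energy gap]\label{lgap}
With $b=\frac1{4n(n+4)}$, we have
\[
c\,\|\rho^*-\rho_{m,s}\|_{L^1}^2\leq F_m(\rho)-F_m(\rho_{m,s})\leq CL^2\cI^{\,b}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Height functions.} Following \cite{DYY}, define $h(s)$ for $0<s<M$ by $\int\min(\rho,h(s))=s$, and put $w(s)=h'(s)=1/|E_{h(s)}|$. For a number $w>0$, let $\phi_w$ be the uniform probability density on the centered ball of volume $1/w$. Then $\rho^*=\int_0^M\phi_{w(s)}ds$. Conversely, every positive, nondecreasing, integrable $w$ defines in this way a bounded density of mass $M$. Its energy is
\[
\cF(w)=\frac m{m-1}\int_0^M\Big(\int_0^sw\Big)^{m-1}ds-\frac12\int_0^M\!\!\int_0^MW\big(w(s),w(s')\big)\,ds\,ds'.
\]
Here $W(w_1,w_2)=-\int\phi_{w_1}\,\mathcal N\ast\phi_{w_2}$. The potential of $\chi_{B_r}$ equals $\frac{r^2}{2(n-2)}-\frac{|x|^2}{2n}$ in $B_r$. Hence, for $w_1\leq w_2$,
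\[
W=\frac1{2\alpha_n^\beta}\Big(\frac{w_1^{1-\beta}}{n-2}-\frac{w_1w_2^{-\beta}}{n+2}\Big),\qquad-\nabla^2W=\frac\beta{2n\alpha_n^\beta}\begin{pmatrix}w_1^{-1-\beta}&-\frac n{n+2}w_2^{-1-\beta}\\-\frac n{n+2}w_2^{-1-\beta}&w_1w_2^{-2-\beta}\end{pmatrix}.
\]
The two first derivatives agree on the diagonal, so the symmetric function $W$ is $C^1$. On both sides of the diagonal,
\begin{equation}\label{hess}
-\nabla^2W\geq c\min(w_1,w_2)\operatorname{diag}\big(w_1^{-2-\beta},w_2^{-2-\beta}\big).
\end{equation}
Thus both terms of $\cF$ are convex. The function $w_*$ associated with $\rho_{m,s}$ minimizes $\cF$. By Theorem~\ref{kstat}, $w_*\geq c$ and $\int_0^Mw_*=\|\rho_{m,s}\|_{L^\infty}\leq C$.

\emph{Step 2. Lower bound.} Put $\bar w=w+w_*\geq c$. On the middle half of the segment from $w_*$ to $w$, all functions are comparable to $\bar w$. By minimality and \eqref{hess},
\[
\cF(w)-\cF(w_*)\geq\cF(w)+\cF(w_*)-2\cF(\bar w/2)\geq c\int_0^M\frac{(w-w_*)^2}{\bar w^{2+\beta}}\,ds.
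\]
We have $\|\phi_w-\phi_{w_*}\|_{L^1}\leq4|w-w_*|/\bar w$. Also $\int w^\beta ds=\int|E_h|^{1-\beta}dh$, so $\int\bar w^\beta ds\leq C$ by \eqref{levels}. The Cauchy-Schwarz inequality gives $\|\rho^*-\rho_{m,s}\|_{L^1}^2\leq C(\cF(w)-\cF(w_*))$. Finally, $\cF(w)=F_m(\rho^*)\leq F_m(\rho)$ by Riesz's rearrangement inequality.

\emph{Step 3. Upper bound.} For $N\geq1$, let $\tilde w=\min(w_*,Nw)$ and $S=\{w_*>Nw\}$. Since $\tilde w\leq w_*$, with equality outside $S$, and $W\geq0$, we have $\cF(\tilde w)\leq\cF(w_*)+\|U_{m,s}\|_{L^\infty}|S|$. Moreover, $\int w^{-\beta}ds\leq C_nM_2(\rho^*)\leq C_nL^2$. By H\"older's inequality,
\begin{equation}\label{g1}
\cF(\tilde w)-\cF(w_*)\leq C\int_0^M\Big(\frac{w_*}{Nw}\Big)^{\frac2{n+2}}ds\leq CL^2N^{-\frac2{n+2}}.
\end{equation}
Let $U^*=-\mathcal N\ast\rho^*$, and set
\[
\Gamma(h)=n\int\Big(P-\frac m{m-1}h^{m-1}\Big)_+dx+\int_{B_{r_h}}x\cdot\nabla U^*\,dx.
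\]
The first variation of $\cF$ at $w$ is $\Gamma(h(s))/n$. Indeed, the first term of $\cF$ contributes
\[
m\int_s^Mh(s')^{m-2}ds'=\int_{h(s)}^\infty mh^{m-2}|E_h|\,dh=\int\Big(P-\frac m{m-1}h(s)^{m-1}\Big)_+dx,
\]
and the second contributes $-\partial_w\int\phi_wU^*=\frac1n\int_{B_{r_{h(s)}}}x\cdot\nabla U^*$. Since $|w-\tilde w|\leq Nw$ and $w\,ds=dh$, convexity gives
\begin{equation}\label{g2}
\cF(w)-\cF(\tilde w)\leq\frac Nn\int_0^\infty|\Gamma(h)|\,dh.
\end{equation}
An integration by parts shows that
\[
\Gamma(h)=\int_{E_h}x\cdot v-\int_{E_h}x\cdot\nabla U+\int_{B_{r_h}}x\cdot\nabla U^*.
\]
By \eqref{b1}, $\nabla U$ and $\nabla U^*$ are bounded, and $\int\rho^*|\nabla U-\nabla U^*|\leq C\|\rho-\rho^*\|_{L^1}$. Hence, by the Cauchy-Schwarz inequality and Lemma~\ref{lasym},
\begin{align*}
\int_0^\infty|\Gamma|\,dh&\leq\int\rho|x||v|+C\int|x||\rho-\rho^*|+\int\rho^*|x||\nabla U-\nabla U^*|\\
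&\leq L\,\cI^{1/2}+CL\|\rho-\rho^*\|_{L^1}^{1/2}\leq CL^2\cI^{1/(8n)}.
\end{align*}
Also $F_m(\rho)-\cF(w)\leq C\|\rho-\rho^*\|_{L^1}$. Adding this to \eqref{g1} and \eqref{g2}, we obtain
\[
F_m(\rho)-F_m(\rho_{m,s})\leq CL^2\big(N\cI^{\frac1{8n}}+N^{-\frac2{n+2}}\big).
\]
We choose $N=\cI^{-\frac{n+2}{8n(n+4)}}$, or let $N\to\infty$ if $\cI=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trelax}]
The second bound in \eqref{r1} is in Lemma~\ref{lstat}. For the first, we may assume that $t$ exceeds a large constant. Write $\rho=\rho_m$ and $H(t)=F_m(\rho(t))-F_m(\rho_{m,s})$, and note that $m_*=8n/b$.

By \eqref{b2}, there is a regular time in $[t/2,t]$ at which $\cI\leq C/t$. Since $H$ is nonincreasing, Lemma~\ref{lgap} and \eqref{growth} give
\[
H(t)\leq Ct^{1/m_*-b}\leq Ct^{-b/2}.
\]
By \eqref{energy}, there is then a regular time $t'\in[t,t+1]$ with $\cI(t')\leq Ct^{-b/2}$. Lemmas~\ref{lasym} and \ref{lgap} yield
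\[
\|\rho(t')-\rho_{m,s}\|_{L^1}\leq Ct^{\frac1{2m_*}-\frac b{8n}}+Ct^{-b/4}\leq Ct^{-3\gamma}.
\]

To return to time $t$, put $\psi=U(t)-U_{m,s}$, which is bounded in $W^{1,\infty}$. The continuity equation gives
\[
\int\psi\,(\rho(t)-\rho_{m,s})\leq C\int_t^{t'}\cI^{1/2}ds+C\|\rho(t')-\rho_{m,s}\|_{L^1}\leq Ct^{-3\gamma}.
\]
On the other hand, we use $P_{m,s}=(U_{m,s}-c_m)_+$ and the equality of the masses. At time $t$,
\begin{align*}
H(t)+\frac12\int\psi\,(\rho-\rho_{m,s})&=\int\Big[\frac{\rho^m-\rho_{m,s}^m}{m-1}-(U_{m,s}-c_m)(\rho-\rho_{m,s})\Big]\\
&\geq\int\Big[\frac{\rho^m-\rho_{m,s}^m}{m-1}-P_{m,s}(\rho-\rho_{m,s})\Big]\geq\int\rho_{m,s}^{m-2}(\rho-\rho_{m,s})^2.
\end{align*}
The last step is the inequality $y^m-1-m(y-1)\geq(m-1)(y-1)^2$, valid for $y\geq0$ and $m\geq2$. So the last integral is at most $Ct^{-3\gamma}$. For $\tau>0$, we have $\int_{\{P_{m,s}\geq\tau\}}\rho_{m,s}^{2-m}\leq2M/\tau$. By Lemma~\ref{lstat} and the Cauchy-Schwarz inequality,
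\[
\|\rho(t)-\rho_{m,s}\|_{L^1}=2\int(\rho_{m,s}-\rho(t))_+\leq C\tau+C\big(t^{-3\gamma}/\tau\big)^{1/2}.
\]
The choice $\tau=t^{-\gamma}$ proves \eqref{r1}.

In the original coordinates, \eqref{a1}--\eqref{a2} give $|\bar x_m-\bar x_\infty|\leq C\varepsilon_m^{1/2}$. By Lemma~\ref{lfinite}, we can let $m\to\infty$ in \eqref{r1} and \eqref{growth}, which gives \eqref{r2}.
\end{proof}

\section{Uniform stiff limit and complementarity relation}

We now prove Theorem~\ref{tmain}, with $\rho_\infty$ given by Lemma~\ref{lfinite}.

\medskip\noindent\emph{Proof of \eqref{m1} and \eqref{m3}.} By Theorem~\ref{trelax},
\[
\sup_{t\geq T}\|\rho_m(t)-\rho_\infty(t)\|_{L^1}\leq C(1+T)^{-\gamma}+C\varepsilon_m^{1/2}.
\]
Together with Lemma~\ref{lfinite}, this proves \eqref{m1} for $q=1$. The other exponents follow by interpolation with \eqref{b1}.

The first bound in \eqref{m3} is in Lemma~\ref{lfinite}. For the second, choose $T$ so that $\exp(C(1+T))=(\log\frac1{\varepsilon_m})^{1/2}$, with the constant of that lemma. For $t\leq T$, the first bound is at most $C\exp(-(\log\frac1{\varepsilon_m})^{1/2})$. For $t\geq T$, we use the display above and \eqref{hl}.\qed

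\medskip\noindent\emph{Proof of \eqref{m2} and of Eqs.~\eqref{hs}--\eqref{comp}.} Take any sequences $m_j\to\infty$ and $t_j\to t_*\in[0,\infty]$. On $\R^n\times(0,1)$, set $(\rho_j,P_j)=(\rho_{m_j},P_{m_j})(t_j+\cdot)$. By \eqref{m1} and \eqref{r2}, $\rho_j\to\tilde\rho$ in $L^1\cap L^2$, where $\tilde\rho=\rho_\infty(t_*+\cdot)$ if $t_*<\infty$, and $\tilde\rho=\chi_{\bar x_\infty+\mathbf B}$ otherwise.

By \eqref{b2}, a subsequence of $P_j$ converges weakly in $L^2(0,1;H^1)$ to some $\tilde P\geq0$. Then $\rho_jP_j\rightharpoonup\tilde\rho\tilde P$ in $L^1$. Since $(1-\rho_j)P_j\leq1/(m_j-1)$ and $\tilde\rho\leq1$, we get $(1-\tilde\rho)\tilde P=0$. Hence $\rho_j^{m_j}=\frac{m_j-1}{m_j}\rho_jP_j\rightharpoonup\tilde P$, and $(\tilde\rho,\tilde P)$ solves Eq.~\eqref{hs}. This equation determines $\tilde P$ from $\tilde\rho$, and shows that $\partial_t\tilde\rho\in L^2(0,1;H^{-1})$.

We next use a cancellation familiar from crowd motion \cite{MRS}. Let $\varphi\geq0$ be smooth and bounded, with bounded gradient, and vanishing for $t$ near $0$ and $1$. Since $\tilde\rho=1$ where $\tilde P>0$, for small $\tau$ of either sign,
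\[
\iint\big(\tilde\rho(t+\tau)-\tilde\rho(t)\big)\varphi(t)\tilde P(t)\,dx\,dt\leq0.
\]
Dividing by $\tau$ and letting $\tau\to0^\pm$, we get $\langle\partial_t\tilde\rho,\varphi\tilde P\rangle=0$. As $\nabla(\varphi\tilde P)$ vanishes almost everywhere on $\{\tilde\rho<1\}$, Eq.~\eqref{hs} gives
\[
\iint\nabla\tilde P\cdot\nabla(\varphi\tilde P)=\iint\nabla\tilde U\cdot\nabla(\varphi\tilde P)=\iint\tilde\rho\,\varphi\tilde P.
\]
This is the weak form of Eq.~\eqref{comp}. Taking $\varphi=\varphi(t)\uparrow1$ and using \eqref{b3}, we find
\[
\limsup_j\iint|\nabla P_j|^2\leq\iint\tilde\rho\tilde P=\iint|\nabla\tilde P|^2.
\]
Thus $\nabla P_j\to\nabla\tilde P$ strongly in $L^2(\R^n\times(0,1))$.

The limit depends on $t_*$, but not on the sequence $m_j$. Every sequence of times has a subsequence which converges in $[0,\infty]$, so $(\nabla P_m)$ is Cauchy for the norm in \eqref{m2}. Constant sequences $t_j$ identify its limit as $\nabla P_\infty$, where $(\rho_\infty,P_\infty)$ solves Eqs.~\eqref{hs}--\eqref{comp}.\qed

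\section{Large time behavior for a fixed exponent}\label{sfixed}

We prove Theorem~\ref{tfixed}. Here constants may depend on $m$ and on the solution. Since $m\geq n/2>2-2/n$, the number $a=n(m-1)-(n-2)$ is positive. Set
\[
\Theta(d,t)=\iint_{|x-y|\geq d}\rho(x,t)\rho(y,t)\,dx\,dy.
\]

\begin{lemma}[Tightness in time average]\label{ltight}
For every $d\geq1$,
\[
\limsup_{T\to\infty}\frac1T\int_0^T\Theta(d,t)\,dt\leq Cd^{-a}.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$, choose $t_0$ with $\int_{t_0}^\infty\cI\leq\eta$, and put $\delta_T=(\eta/T)^{1/m}$. For large $T$,
\[
M_2(\rho(t_0))+\delta_T^{-\beta}\leq\eta/\delta_T=\delta_T^{m-1}T.
\]
So, for all $\delta\geq\delta_T$, the right-hand side of \eqref{conf} is at most $C\delta^{m-1}T$, with $C$ independent of $\eta$. Taking $\delta=\delta_T$ and using Chebyshev's inequality, we get
\[
\Theta(T^{1/n},t)\leq C\delta_T^{m-1}T^{1-2/n}\qquad\text{for }t_0\leq t\leq T.
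\]
Taking instead $\delta=\max(\delta_T,C_n^nMs^{-n})$, for any $s>0$, we get
\[
\frac1T\int_{t_0}^T\big(\Theta(s,t)-\Theta(2s,t)\big)dt\leq Cs^{-a}+C\delta_T^{m-1}s^{n-2}.
\]
We sum over the values $s=2^jd\leq T^{1/n}$, $j\geq0$, and add the previous bound. This gives
\[
\frac1T\int_{t_0}^T\Theta(d,t)\,dt\leq Cd^{-a}+C\eta^{1-1/m}\,T^{1/m-2/n}.
\]
Since $1/m\leq2/n$, we conclude by letting $T\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfixed}]
By Lemma~\ref{ltight} and the integrability of $\cI$, there are regular times $t_k\geq k$ with
\[
k\,\cI(t_k)+\sum_{j=0}^k2^{ja/2}\,\Theta(2^j,t_k)\leq C.
\]
By Fubini's theorem, some translate $\rho_k$ of $\rho(t_k)$ satisfies $\sum_{j\leq k}2^{ja/2}\rho_k[\R^n\setminus B_{2^j}]\leq C/M$. The sequence $(\rho_k)$ is thus tight, and it is bounded in $L^\infty$.

Moreover, $\nabla\rho_k^m=\rho_k\nabla U_k-\rho_kv_k$ is bounded in $L^2$, and $\rho_kv_k\to0$ in $L^2$. Along a subsequence, $\rho_k\to\bar\rho$ in $L^q$ for all $1\leq q<\infty$, where $\bar\rho$ is bounded, has mass $M$, and satisfies $\nabla\bar\rho^m=\bar\rho\nabla\bar U$. By Theorem~\ref{kstat}, $\bar\rho$ is a translate of $\rho_{m,s}$. Since the energy is nonincreasing, $F_m(\rho(t))\to F_m(\rho_{m,s})$.

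We finish with the concentration-compactness argument of Lions \cite{Lions}. By scaling, the minimum of $F_m$ at mass $\mu$ is $-e\mu^p$, with $e>0$ and $p=\frac{2m+n(m-2)}{2+n(m-2)}>1$. A randomly shifted grid of cubes $Q$ of side $d$ separates $x$ from $y$ with probability at most $\sqrt n\,|x-y|/d$. Hence, for some shift, the interaction energy between different cubes is at most $\frac Cd\iint|x-y|^{3-n}\rho(x)\rho(y)\leq\frac Cd$. It follows that
\[
F_m(\rho)\geq-e\sum_Q\rho[Q]^p-\frac Cd\geq-eM\max_Q\rho[Q]^{p-1}-\frac Cd.
\]
Thus, for each $d$ and all large $t$, some cube of side $d$ has mass at least $M-C/d$. Two cubes which each carry more than half of the mass must intersect. So, along any sequence $t_j\to\infty$, suitable translates of $\rho(t_j)$ are tight.

Take a weakly convergent subsequence of these translates. The interaction energy converges, by tightness and the $L^\infty$ bound. The limit is therefore a minimizer, that is, a translate of $\rho_{m,s}$, and the $L^m$ norms converge. The convergence is then strong in $L^m$ and, by tightness, in $L^1$.
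\end{proof}

\section{Conclusion and perspectives}

For data with bounded second moment, the incompressible limit of the PKS model holds uniformly in time, and both iterated limits in $m$ and $t$ equal the characteristic function of the same ball. The confinement estimate makes this possible: it limits the growth of the second moment to $t^{1/m}$, which the decay of the dissipation overcomes when $m$ is large.

Several questions remain open. We have not optimized $m_*$ and $\gamma$, and we do not expect \eqref{m3} to be sharp. Its deterioration in time comes from the lack of a Lipschitz bound on the drift, so a better rate may require regularity of the free boundary. For $n/2\leq m<m_*$, we have not shown that the translation in Theorem~\ref{tfixed} converges. Finally, for $2-2/n<m<n/2$, Theorem~\ref{tconf} holds, but it allows spreading beyond the scale $t^{1/n}$ on which attraction acts, and our argument does not give convergence.

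\appendix
\section{Appendix: known results}

Throughout, $n\geq3$ and $m>2-2/n$.

\begin{theorem}[Cauchy problem \cite{Su,BRB,DiB,KY}]
Let $\rho_{m,0}\geq0$ be bounded, with finite mass and second moment. Then Eq.~\eqref{pks} has a unique solution, which is the limit of its viscous regularizations. It is bounded on $\R^n\times\R_+$ and continuous for $t>0$. It conserves mass and center of mass, has finite second moment at all times, and satisfies \eqref{energy}.
\end{theorem}

\begin{theorem}[Stationary state \cite{CHVY,LY,KY,HLP}]\label{kstat}
Up to translations, there is exactly one bounded density of mass $M$ with $\rho^m\in H^1_{loc}$ and $\nabla\rho^m=\rho\nabla U$. Its centered version $\rho_{m,s}$ is radially decreasing and compactly supported, and $P_{m,s}=(U_{m,s}-c_m)_+$ for a constant $c_m$. The minimizers of $F_m$ at mass $M$ are exactly its translates, and the minimum is negative. For $m\geq3$, $\|P_{m,s}\|_{L^\infty}$ and the radius of the support are bounded in terms of $n$ and $M$ only \cite[Theorem 2.6]{HLP}.
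\end{theorem}

\begin{theorem}[Superposition principle]\label{ksuper}
\cite[Theorem 8.2.1]{AGS} Let $\rho$ be a narrowly continuous solution of $\partial_t\rho+\nabla\cdot(\rho v)=0$, with mass $M$ and $\int_0^T\!\int\rho|v|^2<\infty$. There is a measure $\pi$ of mass $M$ on $\Omega=C([0,T];\R^n)$, concentrated on absolutely continuous solutions of $\dot\omega=v(\omega,t)$, such that $X_t(\omega)=\omega(t)$ pushes $\pi$ forward to $\rho(t)$ for every $t$.
\end{theorem}

\end{document}
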